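\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\MC}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Xs}{X_{\rm sing}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Hypersurfaces with arbitrary monodromy]{Characteristic classes of complex hypersurfaces with arbitrary monodromy}
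\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cappell, Maxim, Sch\"urmann and Shaneson expressed the Milnor-Hirzebruch class of a globally defined hypersurface as a sum over its singular strata, with local weights, provided the strata are simply-connected. We give a formula with local weights for every hypersurface in an algebraic manifold, with no condition on the strata or the normal bundle. It holds modulo $(1+y)^3$, and this exponent is optimal. It determines the whole class for surfaces and for Du Bois threefolds. For a global hypersurface which is equisingular along a smooth compact singular locus, we show that the original formula holds exactly if and only if the normal bundle of that locus has vanishing rational first Chern class. This is automatic when the transversal Milnor number is at most $23$, and it can fail when that number is $24$.
\end{abstract}

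\maketitle

\section{Introduction}

The Euler characteristic of a singular hypersurface can be found by comparison with a smoothing: the difference is a sum, over the singular strata, of contributions of Milnor fibers. The monodromy of these fibers along the strata plays no role, because Euler characteristics are multiplicative in fibrations. The signature, the arithmetic genus and the Hodge polynomial are not multiplicative, so the corresponding formulae are usually stated under a hypothesis which kills the monodromy. This paper is about what happens without such a hypothesis.

\bigskip

Let $X$ be a reduced hypersurface of dimension $n$ in a complex algebraic manifold $M$. Put $\ell:=c_1(\OO_M(X))$ and $T_{\rm vir}X:=[TM|_X]-[\OO_M(X)|_X]$. By $H_k(X)$ we mean either $CH_k(X)\otimes\Q$ or $H^{BM}_{2k}(X;\Q)$. The \emph{Milnor-Hirzebruch class} of $X$ is
\begin{equation}
\MC T_{y*}(X):=T_y^*(T_{\rm vir}X)\cap[X]-T_{y*}(X)\in H_*(X)[y],
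\end{equation}
where $T_y^*$ is Hirzebruch's cohomology class and $T_{y*}$ is the homology class of Brasselet, Sch\"urmann and Yokura \cite{BSY}. Its component in $H_k(X)[y]$ is written $\MC T_{y,k}(X)$.

Suppose that $X=f^{-1}(0)$ is a \emph{global} hypersurface, and let $\VV_0$ be the set of singular strata of a Whitney stratification. The main theorem of \cite{CMSS} asserts that, \emph{if all $V\in\VV_0$ are simply-connected}, then
\begin{equation}\label{CMSS}
\MC T_{y*}(X)=\sum_{V\in\VV_0}\big(T_{y*}(\bar V)-T_{y*}(\bar V\setminus V)\big)\cdot\chi_y([\tilde H^*(F_v;\Q)]),
\end{equation}
with $F_v$ the Milnor fiber at $v\in V$. For a global hypersurface, both sides have natural lifts to $H_*(\Xs)[y]$. The hypothesis is strong: it cannot be met if a component of $\Xs$ is a curve of positive genus.

\begin{prob}
How much of $\MC T_{y*}(X)$ is given by local weights when the monodromy is arbitrary? When does \eqref{CMSS} remain true?
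\end{prob}

At $y=-1$ the first question is settled by the formula of Parusi\'nski and Pragacz \cite{PP} for the Milnor class. For general $y$, Maxim, Saito and Sch\"urmann described the class of a projective complete intersection by vanishing cycle Hodge modules \cite{MSS1}. They computed it from Steenbrink spectra under additional conditions, which hold for hyperplane arrangements \cite{MSS2}, and gave a spectral refinement \cite{MSS3}. Nontrivial normal bundles are treated in \cite{MSY}, and local complete intersections in \cite{DMO}. In the presence of monodromy, the general formulae of these papers involve characteristic classes of Hodge bundles, which are global invariants of variations of Hodge structure.

\bigskip

Our weights are read off from a log resolution $\pi:\tilde M\to M$ of $(M,X)$ which is an isomorphism over $M\setminus X$. Write
$$\pi^*X=\sum_i m_iE_i,\qquad K_{\tilde M/M}=\sum_i(a_i-1)E_i .$$
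Let $E_I:=\bigcap_{i\in I}E_i$ and $E_I^\circ:=E_I\setminus\bigcup_{j\notin I}E_j$, and put $\chi_I(x):=\chi(E_I^\circ\cap\pi^{-1}(x))$. By A'Campo's formula, $\chi(F_x)=\sum_i m_i\chi_i(x)$. We need three more constructible functions on $X$:
\begin{equation}\label{weights}
\alpha:=\sum_i\chi_i,\qquad
\beta:=\sum_i a_i\chi_i+\sum_{i<j}\Big(\frac{m_i}{m_j}+\frac{m_j}{m_i}-3\Big)\chi_{ij},\qquad
\gamma:=\sum_i\frac{\chi_i}{m_i}.
\end{equation}
Their values at $x$ depend only on the analytic germ of $(M,X)$ at $x$, and they equal $1$ at smooth points (Lemma \ref{indep}). Throughout, we set
$$\eps:=1+y,\qquad \kappa:=\eps^2/12,\qquad b:=1-\eps/2-\kappa ,$$
and $c_*$ denotes MacPherson's Chern class transformation.

\begin{thm}\label{A}
Let $X$ be any reduced hypersurface of dimension $n$ in a complex algebraic manifold $M$. Let $\VV_0$ be a finite partition of $\Xs$ into locally closed subvarieties on which $\chi(F_x)$, $\alpha$, $\beta$ and $\gamma$ are constant. For $v\in V\in\VV_0$ put
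$$w_V:=\frac{1+\kappa\,(c_1(M)-\ell)}{1+\ell}\big(\chi(F_v)-1\big)-\frac{\eps}{2}\big(\alpha(v)-1\big)-\kappa\big(\beta(v)-1\big)+\kappa\big(\gamma(v)-1\big)\ell .$$
Then, for every $k$,
\begin{equation}\label{main}
\MC T_{y,k}(X)\equiv b^{\,n-k}\sum_{V\in\VV_0}\Big[w_V\cap\big(c_*(\bar V)-c_*(\bar V\setminus V)\big)\Big]_k \pmod{(1+y)^3},
\end{equation}
where $[\ ]_k$ is the component of dimension $k$. This congruence determines $\MC T_{y,k}(X)$ completely if $k\ge n-2$, and also if $k=n-3$ and $X$ is Du Bois.
\end{thm}

The Chern class $c_1(M)$ does not occur in \eqref{CMSS}. In the equisingular case it accounts for the entire obstruction to that formula. We say that $X$ is \emph{equisingular along $\Sigma$} if $\Sigma=\Xs$ is smooth and connected, and $\Sigma\subset X$ defines a Whitney stratification. If $X$ is moreover global, let $N$ be the normal bundle of $\Sigma$ in $M$ and $m$ its rank. The groups $H^{m-1}(F_x;\Q)$ form a variation of mixed Hodge structure $\LL$ on $\Sigma$, whose rank $\mu$ is the transversal Milnor number. Let $\FF^p\subset\LL\otimes\OO_\Sigma$ be its Hodge filtration.

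\begin{thm}\label{B}
Let $X$ be a global hypersurface which is equisingular along $\Sigma$. Then
\begin{equation}\label{noether}
\sum_{p\ge1}c_1(\FF^p)=-\frac{\mu}{12}\,c_1(N)\quad\text{in } H^2(\Sigma;\Q).
\end{equation}
If $\Sigma$ is compact, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] formula \eqref{CMSS} holds in $H_*(\Sigma)[y]$;
\item[(ii)] $c_1(N)=0$ in $H^2(\Sigma;\Q)$;
\item[(iii)] $\Gr^W\LL$ has finite monodromy.
\end{enumerate}
They are satisfied whenever $\Sigma$ is compact and $\mu\le23$.
\end{thm}

No condition on the transversal singularity, such as quasi-homogeneity, is needed here. Neither the number $23$ nor the exponent $3$ can be increased.

\begin{thm}\label{C}
{\rm (a)} There is a compact global hypersurface of dimension $3$, equisingular along a curve with $\mu=24$, for which the two sides of \eqref{CMSS} have different degrees.

{\rm (b)} There are compact global hypersurfaces $X_1,X_2$ of dimension $7$, equisingular along the same curve, such that
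$$\deg\MC T_{y,0}(X_1)\not\equiv\deg\MC T_{y,0}(X_2)\pmod{(1+y)^4},$$
although the two normal bundles of the curve have the same degree, and all the transversal singularities belong to one connected family with a simultaneous log resolution.
\end{thm}

By (b), no formula like \eqref{main} holds modulo $(1+y)^4$. This remains so if one allows all Chern classes of $M$, all intrinsic classes of the strata, and any weights depending on the numerical data of log resolutions of the germs.

\bigskip

The proof of Theorem \ref{A} rests on the observation of Libgober and Wood \cite{LW} that only $c_n$ and $c_1c_{n-1}$ enter the expansion of the $\chi_y$-genus to second order at $y=-1$. A stringy version of their identity is due to Batyrev \cite{Ba}, and a logarithmic version is applied to the variance of the spectrum in \cite{SV}. We follow both sides of \eqref{main} through a sequence of blow-ups, as Aluffi did for Chern classes \cite{Al}. For related computations of determinants of Hodge bundles in one-parameter degenerations, see \cite{Mo,Pa,EF}.

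The Noether-type formula \eqref{noether} needs a different argument, since we do not assume a simultaneous resolution along $\Sigma$. We construct a flat connection on a determinant line of the Brieskorn lattice by perturbing the singularity to a Morse function. The idea comes from the $G$-function of Dubrovin--Zhang and Givental \cite{DZ,Gi}, and from the description of isomonodromic tau functions by determinant lines \cite{Pal}. In particular, the cancellation of poles in Lemma \ref{pole} is the one by which Hertling extends the $G$-function across the caustic \cite[Ch.~14]{He}. Formula \eqref{noether} can be viewed as a cohomological form of the holomorphic anomaly equation of \cite{BCOV}; see \cite{TY} for an analytic anomaly formula for Landau--Ginzburg models.

\section{Background on Hirzebruch classes and Brieskorn lattices}

\subsection{Hirzebruch classes}
The transformation $T_{y*}:K_0(var/X)\to H_*(X)[y]$ of \cite{BSY} commutes with proper push-forward. For $Y$ smooth one has $T_{y*}(Y)=T_y^*(TY)\cap[Y]$, where $T_y^*$ is the multiplicative class of the series
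$$Q_y(x)=\frac{\eps x}{1-e^{-\eps x}}-yx=1+(1-\eps/2)x+\kappa x^2+O(\eps^4).$$
From now on $\equiv$ means congruence modulo $\eps^3$. Thus $b$ is invertible, $\eps\kappa\equiv0$, and
$$Q_y(x/b)\equiv(1+x)(1+\kappa x).$$
For a homology class $\xi=\sum_k\xi_k$, put $\xi^\flat:=\sum_k b^k\xi_k$. This operation commutes with push-forward. For a virtual bundle $T$ on a variety $Y$ of pure dimension $d$, we get
\begin{equation}\label{LW}
\big(T_y^*(T)\cap[Y]\big)^\flat\equiv b^d\,\big(1+\kappa c_1(T)\big)\,c(T)\cap[Y].
\end{equation}

For a global hypersurface, $\MC T_{y*}(X)$ is the Hirzebruch class of the vanishing cycle complex \cite[\S3.1]{CMSS}. In the equisingular case this gives (\cite[\S3.2]{CMSS} and \cite{CLMS})
\begin{equation}\label{twisted}
\MC T_{y*}(X)=(-1)^{m-1}\sum_{p,j}(-y)^p\,\eps^j\,ch_j(\FF^p/\FF^{p+1})\cap T_{y*}(\Sigma).
\end{equation}
The terms with $j=0$ make up the right side of \eqref{CMSS}. Since $\FF^0$ is flat, the sum of the other terms has, in Borel-Moore homology, the following component of dimension $\dim\Sigma-1$:
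\begin{equation}\label{error}
(-1)^m\,\eps^2\sum_{p\ge1}(-y)^{p-1}c_1(\FF^p)\cap[\Sigma].
\end{equation}

We also use the positivity theorem of Griffiths \cite{Gr,Pe}:

\smallskip
\noindent{\bf (P)} For a polarized complex variation of Hodge structure on a smooth projective curve, each step of the Hodge filtration has degree $\ge0$, with equality if and only if it is a flat subbundle. On an open curve with unipotent local monodromies, the same holds for the Deligne extension.

\subsection{Brieskorn lattices}\label{brieskorn}
Let $F(x,t)$ be a holomorphic family of functions of $m$ variables over a complex manifold $T$. Assume that the relative critical locus is finite, of degree $\mu$, over $T$. The (formal) Brieskorn lattice $\HC$ is the direct image on $T$ of
$$\Omega^m[[z]]\big/(z\,d-dF\wedge)\,\Omega^{m-1}[[z]],$$
where forms and differentials are relative to $T$. It is locally free of rank $\mu$ over $\OO_T[[z]]$, and $\HC/z\HC=\Omega_F:=\Omega^m/dF\wedge\Omega^{m-1}$. The formula
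$$\nabla_{\partial_t}[\phi\,dx]=[(\partial_t\phi-z^{-1}\phi\,\partial_tF)\,dx]$$
defines a flat connection on $\HC[z^{-1}]$, and the operator $z^2\partial_z+F$ acts on $\HC$. These structures are compatible with base change and with fiberwise changes of coordinates. They split as a direct sum over the connected components of the critical locus. Adding squares of new variables to $F$ does not change $(\HC,\nabla)$. See \cite{KSa} and \cite[Ch.~10]{He}.

Suppose now that the family is $\mu$-constant, i.e., the critical locus is supported on a section along which $F=0$. Let $N$ be the normal bundle of the section, and let $\LL$ be the vanishing cohomology. A subscript $\lambda$ denotes the $\lambda$-eigenspace of the semisimple part of the Milnor monodromy. We use three known facts.

\smallskip
\noindent{\bf (B1)} (\cite{Va,SS}, \cite[\S2]{Sa2}.) The module $\HC[z^{-1}]$ has a discrete decreasing filtration by $\nabla$-stable submodules $V^\nu$, $\nu\in\Q$, with $zV^\nu=V^{\nu+1}$ and $V^m\subset\HC\subset V^{>0}$. For $\lambda=e^{-2\pi i\nu}$ and $p=\lfloor m-\nu\rfloor$, there is a canonical isomorphism $\Gr_V^\nu\HC[z^{-1}]\simeq\LL_\lambda\otimes\OO_T$ which takes $\Gr_V^\nu\HC$ onto $\FF^p_\lambda$. Hence $\Gr_V^\nu\Omega_F\simeq\FF^p_\lambda/\FF^{p+1}_\lambda$.

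\smallskip
\noindent{\bf (B2)} (\cite[4.11]{DS}.) Let $\nu_0$ be the least $\nu$ with $\Gr_V^\nu\Omega_F\ne0$. In each fiber, $V^{>\nu_0}\Omega_F$ is the product of $\Omega_F$ with the maximal ideal. Hence $\Gr_V^{\nu_0}\Omega_F\simeq\det N^*$.

\smallskip
\noindent{\bf (B3)} (\cite{St,SS}.) If the fibers are quasi-homogeneous of degree $d$, then $\Gr_V^\nu\Omega_F$ is the homogeneous part of $\Omega_F$ of degree $\nu d$. Moreover, $\LL_1$ is pure of weight $m$, and $\LL_{\ne1}$ is pure of weight $m-1$.

\section{Milnor-Hirzebruch classes in the presence of monodromy}

\subsection{The local weights}
The definitions \eqref{weights} make sense for any effective divisor $X$, and we need them in this generality. The symbols $T_{y*}(X)$ and $1_X$ then refer to the support.

\begin{lemma}\label{indep}
The functions $\alpha,\beta,\gamma$ do not depend on $\pi$. Their values at $x$ depend only on the analytic germ of $(M,X)$ at $x$.
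\end{lemma}

\begin{proof}
Each function has the form $\sum_J h(J)\chi_J$, with $h(J)=0$ for $|J|\ge3$. By weak factorization \cite{AKMW}, it is enough to consider the blow-up of a smooth connected $Z\subset\bigcup E_i$, of codimension $q\ge2$, which has normal crossings with $\bigcup E_i$. Let $I:=\{i: Z\subset E_i\}$. The new divisor $E_0$ has
$$m_0=\sum_{i\in I}m_i,\qquad a_0=q-|I|+\sum_{i\in I}a_i .$$
The fiber over a point of $Z\cap E_J^\circ$ is a $\PP^{q-1}$, on which the $E_i$ with $i\in I$ cut out coordinate hyperplanes. The points lying on all of these hyperplanes form a set of Euler characteristic $q-|I|$. Those lying on all except a given one form an affine space. The other strata have a factor $\C^*$. So we must check that
$$h(J)=\sum_{i\in I}h\big((J\setminus\{i\})\cup\{0\}\big)+(q-|I|)\,h(J\cup\{0\}).$$

This is trivial if $|J|\ge3$. Put $r(u,v):=u/v+v/u-3$. If $J=\{1\}$, the equality follows from $m_0=m_1$, $a_0=a_1+q-1$ and $r(m_1,m_1)=-1$. If $|J|=2$, only $\beta$ is concerned. The equality is then clear for $|I|=1$, and for $|I|=2$ it is the identity $r(u,v)=r(u,u+v)+r(u+v,v)$.

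Finally, log resolutions pull back under \'etale maps, and analytically isomorphic germs have a common \'etale neighborhood by Artin approximation.
\end{proof}

\subsection{Computation by blowing up}
In this subsection we work in Chow groups; the statements in Borel-Moore homology follow by the cycle map. Define
$$S(M,X):=(1+\kappa c_1(M))\cap c_*(1_X)+\frac{\eps}{2b}\,c_*(\alpha)+\kappa\,c_*(\beta)-\kappa\,\ell\cap c_*(\gamma).$$

\begin{prop}\label{key}
For every effective divisor $X$ in an algebraic manifold $M$ of dimension $n+1$, we have $T_{y*}(X)^\flat\equiv b^{n+1}S(M,X)$.
\end{prop}

\begin{proof}
By Hironaka's theorem, $X$ acquires simple normal crossings after finitely many blow-ups with smooth centers lying over $X$. We use induction on their number.

\smallskip
\emph{Step 1: $X=\sum m_iE_i$ has simple normal crossings.} We take $\pi={\rm id}$, so all $a_i=1$. Let $T_{\log}$ be the logarithmic tangent bundle and $e_i:=c_1(\OO(E_i))$. Then $c(TM)=c(T_{\log})\prod(1+e_i)$. For a monomial $e_iP$ in the $e_j$, put
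$$\langle e_iP\rangle:=P\,c(T_{\log})\cap[E_i]\in H_*(X).$$
By \cite[Thm.~2.4]{Fu}, this does not depend on which factor $e_i$ is singled out. Extend $\langle\ \rangle$ linearly to polynomials without constant term. Adjunction gives $c_*(E_I)=\langle\prod_{i\in I}e_i\prod_{j\notin I}(1+e_j)\rangle$ for $I\neq\emptyset$. By inclusion-exclusion,
\begin{equation}\label{logchern}
c_*(1_{E_I^\circ})=\Big\langle\prod_{i\in I}e_i\Big\rangle,\quad
c_*(1_X)=\Big\langle\prod_i(1+e_i)-1\Big\rangle,\quad
c_*(1_{M\setminus X})=c(T_{\log})\cap[M],
\end{equation}
the last equality being in $H_*(M)$.

Apply \eqref{LW} to each term of $T_{y*}(X)=\sum_{I\ne\emptyset}(-1)^{|I|-1}T_{y*}(E_I)$. We obtain
$$T_{y*}(X)^\flat\equiv b^{n+1}(1+\kappa c_1(M))\cap\Big\langle\prod_i(1+e_i)-\prod_i\big(1+e_i-b^{-1}e_i(1-\kappa e_i)\big)\Big\rangle .$$
Since $b^{-1}-1\equiv\frac{\eps}{2b}+\kappa$ and $\eps^2/4=3\kappa$, the bracket is congruent to
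$$c_*(1_X)+\Big(\frac{\eps}{2b}+\kappa\Big)\sum_i\langle e_i\rangle-3\kappa\sum_{i<j}\langle e_ie_j\rangle-\kappa\sum_i\langle e_i^2\rangle .$$
The self-intersections are eliminated by the relation $\ell=\sum_j m_je_j$, which gives
$$\langle e_i^2\rangle=\frac1{m_i}\,\ell\cap\langle e_i\rangle-\sum_{j\ne i}\frac{m_j}{m_i}\langle e_ie_j\rangle .$$
Together with \eqref{logchern}, this proves the proposition in the normal crossing case.

\smallskip
\emph{Step 2: one blow-up.} Let $\sigma:M'\to M$ be the blow-up of a smooth connected $Z\subset X$ of codimension $q\ge2$ in $M$. Let $E$ be the exceptional divisor and $X':=\sigma^*X$, and assume the proposition for $(M',X')$. As $E\to Z$ is a Zariski locally trivial $\PP^{q-1}$-bundle, \eqref{LW} gives
\begin{equation}\label{left}
\sigma_*T_{y*}(X')^\flat-T_{y*}(X)^\flat\equiv\sum_{j=1}^{q-1}(1-\eps)^j\cdot b^{n+1-q}(1+\kappa c_1(Z))\cap c_*(Z).
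\end{equation}

To compare the other sides, take a log resolution $\pi':\tilde M\to M'$ of $(M',X')$, and use $\sigma\pi'$ for $(M,X)$. Write $\pi'^*E=\sum k_iE_i$. The $m_i$ are the same for both pairs, while $a_i=a_i'+(q-1)k_i$. Hence
$$\alpha=\sigma_*\alpha',\qquad\gamma=\sigma_*\gamma',\qquad
\beta=\sigma_*\beta'+(q-1)\,\sigma_*\pi'_*\sum_i k_i1_{E_i^\circ}.$$
By \eqref{logchern} on $\tilde M$ and the projection formula, we have in $H_*(X')$
$$c_*\Big(\pi'_*\sum_i k_i1_{E_i^\circ}\Big)=E\cdot c_*(1_{M'\setminus X'})=c(TM')\cap[E]-c_1(\OO(E))\cap c_*(1_{X'}).$$
Also $c_1(M')=\sigma^*c_1(M)-(q-1)c_1(\OO(E))$ and $\sigma_*1_{X'}=1_X+(q-1)1_Z$. The terms containing $c_1(\OO(E))\cap c_*(1_{X'})$ cancel, and we are left with
$$\sigma_*S(M',X')-S(M,X)=(q-1)\Big((1+\kappa c_1(M))\cap c_*(Z)-\kappa\,\sigma_*\big(c(TM')\cap[E]\big)\Big).$$

Let $N_Z$ be the normal bundle of $Z$ and $h:=c_1(\OO_E(1))$. Then
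$$c(TM')|_E=c(TZ)\,c(N_Z(1))\,(1-h).$$
We have $c_q(N_Z(1))=0$, $\sigma_*h^{q-1}=1$ and $\sigma_*h^q=-c_1(N_Z)$. So the push-forwards of $c_{q-1}(N_Z(1))$, $h\,c_{q-2}(N_Z(1))$ and $h\,c_{q-1}(N_Z(1))$ are $q$, $\binom q2$ and $-c_1(N_Z)$, respectively. Therefore
$$\sigma_*\big(c(TM')\cap[E]\big)=\Big(q-\tbinom q2+c_1(N_Z)\Big)\cap c_*(Z),$$
and
\begin{equation}\label{right}
\sigma_*S(M',X')-S(M,X)\equiv(q-1)\Big(1+\frac{q(q-3)}{2}\kappa\Big)(1+\kappa c_1(Z))\cap c_*(Z).
\end{equation}
Expanding in $\eps$, one finds
$$\sum_{j=1}^{q-1}(1-\eps)^j\equiv(q-1)-\binom q2\eps+\binom q3\eps^2\equiv(q-1)\,b^q\Big(1+\frac{q(q-3)}2\kappa\Big).$$
So \eqref{left} is $b^{n+1}$ times \eqref{right}, and the induction is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $\MC_*(X):=c(T_{\rm vir}X)\cap[X]-c_*(1_X)$ be the Milnor class. Apply \eqref{LW} to $T_{\rm vir}X$ and subtract Proposition \ref{key}. Since $b+\eps/2+\kappa=1$, we get
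\begin{multline*}
b^{-n}\MC T_{y*}(X)^\flat\equiv\big(1+\kappa(c_1(M)-\ell)\big)\cap\MC_*(X)\\
-\frac\eps2c_*(\alpha-1)-\kappa c_*(\beta-1)+\kappa\,\ell\cap c_*(\gamma-1).
\end{multline*}
As in Step 2, intersecting $c_*(1_{M\setminus X})$ with $X$ gives
$$c_*\Big(\sum_i m_i\chi_i\Big)=c(TM)\cap[X]-\ell\cap c_*(1_X).$$
This is the formula $(1+\ell)\cap\MC_*(X)=c_*(\sum m_i\chi_i-1)$ of \cite{PP}. The functions $\sum m_i\chi_i-1$, $\alpha-1$, $\beta-1$ and $\gamma-1$ vanish outside $\Xs$, so \eqref{main} follows.

The coefficient of $x^j$ in $Q_y(x)$, and in its inverse, has degree at most $j$ in $y$. Moreover, $[{\rm id}_X]\in K_0(var/X)$ is an integral combination of proper maps from manifolds of dimension at most $n$. Hence $\MC T_{y,k}(X)$ has degree at most $n-k$ in $y$, and for $n-k\le2$ it is determined by its class modulo $\eps^3$. If $X$ is Du Bois, it also vanishes at $y=0$ \cite[\S4]{CMSS}, which settles the case $n-k=3$.
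\end{proof}

\begin{example}[Surfaces with ordinary singularities]
The vector $(\chi(F_x),\alpha,\beta,\gamma)$ is $(0,0,-1,0)$ at a general point of the double curve and $(0,0,0,0)$ at a triple point. At a pinch point, blowing up the double curve gives $(2,1,\frac32,\frac12)$.

Take a cubic surface in $\PP^3$ with a double line carrying two pinch points. The one-dimensional stratum is $\C^*$. It contributes $3-4\kappa$ to the sum in \eqref{main} for $k=0$, and each pinch point contributes $1-\kappa/2$. Since $b^2(5-5\kappa)\equiv5(1-\eps)$, we find $\deg\MC T_{y,0}(X)=-5y$. This is indeed the difference between the genus $1-7y+y^2$ of a smooth cubic and $\chi_y(X)=(1-y)^2$.
\end{example}

\subsection{A Noether formula for vanishing cohomology}
We now prove \eqref{noether}. The first step is to replace $f$ by a family of isolated singularities.

Let $P\to\Sigma$ be a torsor under a vector bundle with $P$ affine \cite[Prop.~4.4]{We}. This map is a homotopy equivalence, so it suffices to prove \eqref{noether} on $P$. We keep the names $N,\LL,\FF^p$ for the pull-backs. Since $P$ is Stein, the surjection $TM|_P\to N$ splits, and the graph of $P\to M$ has a holomorphic tubular neighborhood in $P\times M$ compatible with the projection to $P$ \cite[\S3.3]{Fo}. We thus get a holomorphic map from a neighborhood of the zero section of $N$ to $M$, which sends each fiber isomorphically onto a normal slice to $\Sigma$. The pull-back $\tilde f$ of $f$ is a $\mu$-constant family over $P$. Its vanishing cohomology, with the Hodge filtration, is $\LL$, because vanishing cycles commute with restriction to transversal slices \cite{DMST}.

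Let $T\to P$ be the bundle of polynomials of degree at most $3$ on the fibers of $N$. We regard $T$ as a germ along its zero section $P$, and let $F$ be the sum of $\tilde f$ and the tautological polynomial. Let $\HC$ be the Brieskorn lattice of $F$. For a local basis $e$ of $\HC$, written as a row, put
$$\nabla e=eA,\qquad A=z^{-1}U+A_0+zA_1+\cdots .$$
If $e'=eG$ is another basis, with $G=G_0+zG_1+\cdots$, define
$$\omega(e):=\tr(U\wedge A_1),\qquad
\theta(e,e'):=\operatorname{Res}_{z=0}\tr(\partial_zG\cdot G^{-1}A)=\tr(G_1G_0^{-1}U).$$

\begin{lemma}\label{cocycle}
We have $\theta(e,e'')=\theta(e,e')+\theta(e',e'')$ and $d\theta(e,e')=\omega(e)-\omega(e')$.
\end{lemma}

\begin{proof}
The connection matrix of $e'$ is $A'=G^{-1}AG+G^{-1}dG$, and the last term has no pole in $z$. With the Leibniz rule, this gives the first identity.

The second identity is clear if $G$ does not depend on $z$. So we may assume $G_0=1$. Then $U'=U$ and
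$$A_1'-A_1=dG_1+[A_0,G_1]+[U,G_2]-G_1UG_1+G_1^2U .$$
Flatness gives $U\wedge U=0$ and $dU=-U\wedge A_0-A_0\wedge U$. Wedge on the left with $U$ and take traces. The last three terms give zero, by $U\wedge U=0$ and the graded cyclicity of the trace. The first two give
$$-\tr(dG_1\wedge U)-\tr(G_1\,dU)=-d\theta(e,e').\qedhere$$
\end{proof}

Choose, locally on $P$, linear coordinates $x$ on the fibers of $N$. Let $\Delta_x$ be the norm of the Hessian $\det(\partial^2F/\partial x_i\partial x_j)$ from the relative critical locus to $T$. Over $\{\Delta_x\ne0\}$, all critical points are nondegenerate.

Near such a critical point, write $F=v+\frac12\sum s_j^2$, with $v$ a function on $T$. The class $[ds_1\wedge\dots\wedge ds_m]$ generates the corresponding summand of $\HC$, and $z^2\partial_z+F$ multiplies it by $v+mz/2$. This property determines the generator up to a factor independent of $z$. These generators form a local basis $e^\circ$ of $\HC$ over $\{\Delta_x\neq0\}$. Its connection matrix is diagonal with entries $-z^{-1}dv$, so $\omega(e^\circ)=0$. The form $\theta(e^\circ,e)$ does not depend on the choices made in defining $e^\circ$.

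\begin{lemma}\label{pole}
For every local basis $e$ of $\HC$, the form
$$\vartheta(e,x):=\theta(e^\circ,e)+\frac1{24}\,d\log\Delta_x$$
extends holomorphically across $\{\Delta_x=0\}$, and $d\vartheta(e,x)=-\omega(e)$.
\end{lemma}

\begin{proof}
By the choice of $T$, the fiberwise derivatives of $F$ of orders $1$, $2$ and $3$ define a submersion to the space of jets. The jets of critical points other than $A_1$ and $A_2$ have codimension $m+2$. The critical locus is finite over $T$. It follows that $\Delta_x\not\equiv0$, and that only $A_1$ and $A_2$ points occur outside an analytic subset of codimension at least two in $T$. By Hartogs' theorem, we may work outside this subset.

Changing $e$, or changing fiber coordinates near a critical point, alters $\vartheta$ by a holomorphic form. So we may treat each critical point separately, in convenient coordinates. An $A_1$ point produces no pole. Near an $A_2$ point we may omit the squares and assume
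$$F=\tfrac13x^3-ux+v,\qquad e=([dx],[x\,dx]),$$
with $u,v$ holomorphic on $T$. The critical points are $a=\pm\sqrt u$, and the product of the Hessians is $-4u$.

We have $F(a+s)=F(a)+as^2+s^3/3$. By the stationary phase expansion, the coefficient of $e_a^\circ$ in $[\phi\,dx]$ is, up to a factor independent of $z$ and $\phi$,
$$\phi(a)+z\Big(\frac{\phi''(a)}{4a}-\frac{\phi'(a)}{4a^2}+\frac{5\phi(a)}{48a^3}\Big)+O(z^2).$$
Absorb these factors into $e^\circ$, and write $e=e^\circ G$. The rows of $G_0$ and $G_1$ indexed by $a$ are $(1,a)$ and $\big(\frac5{48a^3},-\frac7{48a^2}\big)$. The column of $G_0^{-1}$ indexed by $a$ has entries $\frac12$ and $\frac1{2a}$. Hence the diagonal entries of $G_1G_0^{-1}$ are $-1/(48a^3)$. In the basis $e^\circ$, the matrix $U$ is diagonal with entries $a\,du-dv$. Therefore
$$\theta(e^\circ,e)=-\sum_{a=\pm\sqrt u}\frac{a\,du-dv}{48a^3}=-\frac1{24}\frac{du}u,$$
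and the poles cancel. The formula for $d\vartheta$ follows from Lemma \ref{cocycle}.
\end{proof}

\begin{proof}[Proof of \eqref{noether}]
Restrict $\HC$ and the above forms to $P$, where (B1) applies. Put $\mathcal Q:=V^{>-1}/\HC$. The filtration $V$ on $\mathcal Q$ has graded pieces $(\LL_\lambda\otimes\OO_P)/\FF_\lambda^p$, where each pair $(\lambda,p)$ with $p\le m$ occurs once. So $\mathcal Q$ is a vector bundle, and in rational cohomology
\begin{equation}\label{c1Q}
c_1(\mathcal Q)=-\sum_{p\ge1}c_1(\FF^p).
\end{equation}
Note that $z^{-1}\HC\subset V^{>-1}$. The connection induces an $\OO_P$-linear map $\rho:\HC\to\mathcal Q\otimes\Omega_P^1$, which kills $z\HC$ and sends $e$ to $z^{-1}eU$.

A basis $e$ defines the complement $\bigoplus_{k\ge1}z^{-k}e\,\OO_P^\mu$ of $\HC$ in $\HC[z^{-1}]$. It therefore defines a splitting $s_e:\mathcal Q\to V^{>-1}$. Since $V^{>-1}$ is stable under $\nabla$, we can write
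$$\nabla\circ s_e=s_e\circ D_e+\tau_e ,$$
where $D_e$ is a connection on $\mathcal Q$ and $\tau_e:\mathcal Q\to\HC\otimes\Omega^1_P$ is linear. Flatness of $\nabla$ gives $D_e^2=-\rho\wedge\tau_e$. This endomorphism takes values in $z^{-1}\HC/\HC$, and $\tau_e(z^{-1}e)=eA_1$ modulo $z\HC$. Hence the induced connection $\det D_e$ on $\det\mathcal Q$ has curvature $-\omega(e)$.

In the same way, $D_{e'}-D_e=\rho\circ(s_{e'}-s_e)$, and $s_{e'}-s_e$ sends $z^{-1}e$ to $eG_1G_0^{-1}$ modulo $z\HC$. Thus $\det D_{e'}-\det D_e=\theta(e,e')$. By Lemmas \ref{cocycle} and \ref{pole},
$$D^x:=\det D_e-\vartheta(e,x)$$
is a flat connection on $\det\mathcal Q$ which does not depend on $e$.

Let $x'$ be other linear coordinates, with volume form $dx'=h\,dx$ and $h\in\OO_P^*$. Then $\Delta_{x'}=h^{-2\mu}\Delta_x$, so
$$D^{x'}=D^x+\frac\mu{12}\,d\log h .$$
The connection on $\det N^*$ for which the coordinate volume form is flat changes by $-d\log h$. These local connections therefore glue to a flat connection on $(\det\mathcal Q)^{\otimes12}\otimes(\det N^*)^{\otimes\mu}$. So $12\,c_1(\mathcal Q)=\mu\,c_1(N)$ in $H^2(P;\Q)$, and \eqref{c1Q} gives \eqref{noether}.
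\end{proof}

\section{Consequences, examples and final remarks}

\subsection{Exact formulae}

\begin{proof}[End of the proof of Theorem \ref{B}]
Assume that $\Sigma$ is compact. If (i) holds, then all $c_1(\FF^p)$ vanish by \eqref{error}, and (ii) follows from \eqref{noether}.

We next deduce (iii) from the following consequence of (ii): the pull-back of $N$ to every smooth projective curve $C\to\Sigma$ has degree zero. For such a curve put $\delta:=\deg N^*|_C$. Let $d(\lambda,k,p)$ be the degree on $C$ of the $p$-th step of the Hodge filtration of $\Gr^W_k\LL_\lambda$. By \eqref{noether},
\begin{equation}\label{sum}
\sum_{\lambda,k,p}d(\lambda,k,p)=\frac\mu{12}\,\delta ,
\end{equation}
and by (P) all terms are nonnegative. If $\delta=0$, they all vanish, so the Hodge filtration of $\Gr^W\LL$ is flat along $C$. By Chow's lemma, such curves pass through a general point of $\Sigma$ in a general direction. The Hodge filtration of $\Gr^W\LL$ is therefore flat on $\Sigma$. The monodromy then preserves both the Hodge metric and the lattice coming from integral cohomology, so it is finite.

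If (iii) holds, then $\Gr^W\LL$ becomes a constant variation on a finite \'etale cover of $\Sigma$, by the theorem of the fixed part. The terms of \eqref{twisted} with $j>0$ then vanish, already in rational Chow groups. This proves (i).

It remains to show that $\delta\neq0$ for some $C$ forces $\mu\ge24$. By \eqref{sum} we have $\delta>0$. By (B1) and (B2), there are $\lambda$ and $p$ with $\FF^{p+1}_\lambda=0$ and $\FF^p_\lambda$ a line bundle whose first Chern class is $c_1(N^*)$. This line bundle contributes to exactly one $\Gr^W_k\LL_\lambda$, and $d(\lambda,k,p)=\delta$. By complex conjugation, the lowest nonzero Hodge quotient of $\Gr^W_k\LL_{\bar\lambda}$ has index $k-p$ and degree $-\delta$. Hence
$$d(\bar\lambda,k,k-p+1)=\delta .$$

Suppose that these are the same term of \eqref{sum}. Then $\lambda=\pm1$ and $k=2p-1$. So $\Gr^W_k\LL_\lambda$ is an integral variation of rank two, of types $(p,p-1)$ and $(p-1,p)$. Its $j$-invariant is a holomorphic function on $C$, hence constant, which contradicts $\delta>0$. The two terms are therefore distinct, and $\mu\delta/12\ge2\delta$.
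\end{proof}

\begin{remark}
Both sides of \eqref{CMSS} are sums over the connected components of $\Xs$. So the formula holds if each component either satisfies the hypothesis of \cite{CMSS}, or is a single compact stratum with $c_1(N)=0$ or $\mu\le23$.
\end{remark}

For an arbitrarily singular curve $\Xs$, Theorem \ref{A} also decides whether \eqref{CMSS} is exact.

\begin{prop}
Let $X$ be a compact global hypersurface with $\dim\Xs=1$, with any Whitney stratification. Then \eqref{CMSS} holds if and only if the degrees of the zero-dimensional parts of the right sides of \eqref{CMSS} and \eqref{main} agree modulo $(1+y)^3$.
\end{prop}

\begin{proof}
Necessity follows from Theorem \ref{A}. For the converse, let $V\subset\Xs$ be a one-dimensional stratum, with smooth completion $\tilde V$ and boundary $D$. Let $\mathcal E_V$ be the Deligne extension of the variation $H^{n-1}(F_v)$ with residues in $(-1,0]$. The extension by zero of this variation is computed by the filtered logarithmic de Rham complex of $\mathcal E_V(-D)$ \cite[3.10--3.11]{Sa1}. So the left side of \eqref{CMSS} minus the right side is the image in $H_0(X)[y]$ of
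$$(-1)^{n-1}\sum_V\Big(\eps\,c_1(\mathcal E_V)-\eps^2\sum_{p\ge1}(-y)^{p-1}c_1(\FF^p\mathcal E_V)\Big)\cap[\tilde V].$$

By assumption and Theorem \ref{A}, the degree of this class vanishes modulo $\eps^3$. By the residue theorem $\deg\mathcal E_V\ge0$, with equality only if the local monodromies are unipotent. The coefficient of $\eps$ thus shows that they are unipotent. The coefficient of $\eps^2$ and (P) then show that the Hodge filtrations on the weight-graded pieces are flat. As before, these pieces have finite monodromy. Their local monodromies, being unipotent, are trivial. So they become constant on a finite \'etale cover of $\tilde V$, and all the Chern classes above vanish rationally.
\end{proof}

\subsection{Complete families of quasi-homogeneous singularities}
Fix $g\ge2$ and put $d:=2g+1$. Let $\phi(x_1,x_2)$ be a binary form of degree $2g+2$ without multiple roots, and let $Y$ be the hyperelliptic curve $w^2=\phi$. We attach a surface singularity to each point $t\in Y$.

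The linear forms vanishing at the image of $t$ in $\PP^1$ form a line bundle $\mathcal K$ of degree $-2$ on $Y$. Locally on $Y$, choose a generator $s=s_t(x_1,x_2)$ of $\mathcal K$, and a form $\psi=\psi_t(x_1,x_2)$ of degree $g+1$ such that $w-\psi_t$ vanishes at $t$. Then $s$ divides $\psi^2-\phi$. Treating $w$ as an independent variable, put $x_3:=(w-\psi)/s$.

The form $s$ is unique up to a unit, and $\psi$ is unique up to a multiple of $s$. Hence the algebras $\OO_Y[x_1,x_2,x_3]$ glue to a graded algebra $\RR'$ on $Y$, with weights $(1,1,g)$. The local elements
\begin{equation}\label{fg}
\frac{w^2-\phi}{s}=s\,x_3^2+2\psi\,x_3+\frac{\psi^2-\phi}s
\end{equation}
define a global section of $\RR'_d\otimes\mathcal K$.

Let $C_g\to Y$ be a connected \'etale cover of degree $d$. On $C_g$ there is a line bundle $\Lambda$ of degree $2$ with $\Lambda^{-d}\simeq\mathcal K$. Set $\RR:=\bigoplus_k\RR'_k\otimes\Lambda^{-k}$. Then \eqref{fg} defines a function $f_g$ on the manifold $\operatorname{Spec}\RR$. Modulo $x_1$ and $x_2$, the coordinate $x_3$ transforms like $1/s$. So the conormal bundle of the zero section $C_g$ is
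\begin{equation}\label{Ng}
N^*=\Lambda^{-1}\oplus\Lambda^{-1}\oplus\Lambda^{g+1},\qquad\deg N^*=2(g-1)>0 .
\end{equation}

\begin{lemma}\label{family}
The hypersurface $f_g^{-1}(0)$ is equisingular along $C_g$, with $\mu=4g(g+1)$.
\end{lemma}

\begin{proof}
Consider a critical point of $f_g$ on a fiber. There $f_g=0$ by quasi-homogeneity, and $2w=\partial f_g/\partial x_3=0$. Differentiating $sf_g=w^2-\phi$ gives $d\phi=0$, so $x_1=x_2=0$. The fiberwise differential is then $x_3^2\,ds$, so $x_3=0$. Thus the critical point is isolated, and the weights give $\mu=(d-1)^2(d/g-1)=4g(g+1)$.

Put $r:=|x_1|+|x_2|+|x_3|^{1/g}$. The partial derivatives have degrees $2g$, $2g$, $g+1$ and no common zero except the origin. Hence $\|d_xf_g\|\ge{\rm const}\cdot r^{2g}$ for $r\le1$, locally uniformly in $t$. Every monomial of degree $d$ is divisible by $x_1$ or $x_2$. Therefore
\begin{equation}\label{w}
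|\partial_tf_g|\le{\rm const}\cdot\|x\|\,\|d_xf_g\| .
\end{equation}
This gives Verdier's condition (w), which implies Whitney's conditions \cite{Ve}.
\end{proof}

\begin{lemma}\label{compact}
Let $\RR$ be a graded algebra on a projective manifold $B$ which is locally a polynomial algebra with positive weights. Let $f\in H^0(\RR_d)$ have an isolated critical point on each fiber of $\operatorname{Spec}\RR$. Then $f$ extends to a proper function on a manifold $M\supset\operatorname{Spec}\RR$ without new critical points. Moreover, $(\operatorname{Spec}\RR,f^{-1}(0))$ has a log resolution in which all the $E_I$ are smooth over $B$.
\end{lemma}

\begin{proof}
Let $x_0$ have weight $1$, and consider $M_1:=\{f=u\,x_0^d\}\subset\operatorname{Proj}\RR[x_0]\times\C$, where $u$ is the coordinate on $\C$. The function $u$ is proper on $M_1$. It restricts to $f$ on $\{x_0\ne0\}=\operatorname{Spec}\RR$.

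Along $x_0=0$ we have $d_xf\neq0$. So there $M_1$ is locally the quotient of a smooth family over $B\times\C$ by a finite group acting on the fibers. Linearizing the stabilizers shows that $M_1$ is \'etale locally the product of $B\times\C$ and a quotient singularity. Let $M\to M_1$ be a resolution which is functorial for smooth morphisms \cite[Ch.~3]{Ko}. It is an isomorphism over $\operatorname{Spec}\RR$, and $M$ is smooth over $B\times\C$ along $x_0=0$.

For the second statement, take the weighted blow-up of the zero section. In its orbifold charts, the total transform of $f^{-1}(0)$ has normal crossings relative to $B$. By the same linearization, the resulting pair is \'etale locally a product with $B$. A functorial log resolution of this pair has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
(a) Apply Lemma \ref{compact} to $f_2$. Here $\mu=24$ and $\deg N^*=2$. By \eqref{noether}, $\sum_p\deg\FF^p=4$, so the error term \eqref{error} has nonzero degree.

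(b) Consider the sum $F:=f_2+f_3+v^5$ in separate variables, a quasi-homogeneous family over $C_2\times C_3$ with $m=7$. By Lemma \ref{compact}, it has a simultaneous log resolution. Choose a smooth very ample curve $C\subset C_2\times C_3$ whose projections $q_2,q_3$ satisfy $\deg q_2=2\deg q_3$. Pull $F$ back to $C$ by the maps $(q_2,{\rm const})$ and $({\rm const},q_3)$, and compactify by Lemma \ref{compact}. Call the zero fibers $X_1$ and $X_2$. Both are equisingular along $C$, since \eqref{w} persists for $F$. By \eqref{Ng}, the two normal bundles have the same degree.

The right side of \eqref{CMSS} is the same for $X_1$ and $X_2$, so we compare the error terms \eqref{error}. Put $d_p:=\deg\FF^p$ and $d_p':=\deg\FF^p_1$. By \eqref{noether}, $\sum d_p$ is the same in both cases. It suffices to show that $\sum p\,d_p$ is not.

For a real variation of weight $k$ on $C$, the steps $p$ and $k+1-p$ of the Hodge filtration have equal degrees. By (B3) we obtain
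$$\sum_p p\,d_p=\frac m2\sum_pd_p+\frac12\sum_pd_p' .$$
The Hodge quotients of $\LL_1$ are the $\Gr_V^\nu\Omega_F$ with $\nu\in\Z$. We have $\Omega_F=\Omega_{f_2}\otimes\Omega_{f_3}\otimes\Omega_{v^5}$, and the exponents $\nu$ of the three factors add. Those of the first and last factors lie in $\frac15\Z$, and those of the second lie in $\frac17\Z\cap(0,3)$. So only the exponents $1$ and $2$ of $f_3$ contribute to $\LL_1$.

By (B3) and \eqref{Ng},
$$\Gr_V^1\Omega_{f_3}=\Lambda^2\otimes\operatorname{Sym}^2(\Lambda^{-1}\oplus\Lambda^{-1})$$
is trivial of rank $3$. Then $\Gr_V^2\Omega_{f_3}$ has degree zero as well, because these two bundles are the Hodge quotients of a flat bundle. For $X_2$ the other two factors are constant, so all $d'_p$ vanish.

For $X_1$, the least integral exponent is $\frac45+1+\frac15=2$. The corresponding piece of $\Omega_F$ is the last nonzero step of the Hodge filtration of $\LL_1$. It is a sum of three copies of $q_2^*\Lambda$, so it has positive degree. By (P), $\sum d_p'>0$ for $X_1$, and the proof is complete.
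\end{proof}

\begin{remark}
Two questions are left open. We do not prove that $\beta$ is constant on Whitney strata. This is no obstacle to using Theorem \ref{A}, since the partition can be refined freely. Also, local weights determine the whole class for $n\le2$ by Theorem \ref{A}, and they do not for $n=7$, in the sense of Theorem \ref{C}. We do not know the least dimension in which they fail.
\end{remark}

\begin{thebibliography}{AKMW}

\bibitem[AKMW]{AKMW} D. Abramovich, K. Karu, K. Matsuki, J. W{\l}odarczyk, \emph{Torification and factorization of birational maps}, J. Amer. Math. Soc. 15 (2002).

\bibitem[Al]{Al} P. Aluffi, \emph{Chern classes for singular hypersurfaces}, Trans. Amer. Math. Soc. 351 (1999).

\bibitem[Ba]{Ba} V. Batyrev, \emph{Stringy Hodge numbers and Virasoro algebra}, Math. Res. Lett. 7 (2000).

\bibitem[BCOV]{BCOV} M. Bershadsky, S. Cecotti, H. Ooguri, C. Vafa, \emph{Holomorphic anomalies in topological field theories}, Nuclear Phys. B 405 (1993).

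\bibitem[BSY]{BSY} J.-P. Brasselet, J. Sch\"urmann, S. Yokura, \emph{Hirzebruch classes and motivic Chern classes for singular spaces}, J. Topol. Anal. 2 (2010).

\bibitem[CLMS]{CLMS} S. Cappell, A. Libgober, L. Maxim, J. Shaneson, \emph{Hodge genera of algebraic varieties, II}, Math. Ann. 345 (2009).

\bibitem[CMSS]{CMSS} S. Cappell, L. Maxim, J. Sch\"urmann, J. Shaneson, \emph{Characteristic classes of complex hypersurfaces}, Adv. Math. 225 (2010); arXiv:0908.3240.

\bibitem[DMST]{DMST} A. Dimca, Ph. Maisonobe, M. Saito, T. Torrelli, \emph{Multiplier ideals, $V$-filtrations and transversal sections}, Math. Ann. 336 (2006).

\bibitem[DS]{DS} A. Dimca, M. Saito, \emph{Koszul complexes and spectra of projective hypersurfaces with isolated singularities}, arXiv:1212.1081.

\bibitem[DMO]{DMO} B. Dirks, L. Maxim, S. Olano, \emph{Hirzebruch-Milnor classes of local complete intersections, minimal exponent, and applications to higher singularities}, arXiv:2502.06537.

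\bibitem[DZ]{DZ} B. Dubrovin, Y. Zhang, \emph{Bi-Hamiltonian hierarchies in 2D topological field theory at one-loop approximation}, Comm. Math. Phys. 198 (1998).

\bibitem[EF]{EF} D. Eriksson, G. Freixas i Montplet, \emph{Spectrum of singularities, analytic torsion and Calabi--Yau degenerations}, arXiv:2609.12849.

\bibitem[Fo]{Fo} F. Forstneri\v c, \emph{Stein manifolds and holomorphic mappings}, 2nd ed., Springer, 2017.

\bibitem[Fu]{Fu} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[Gi]{Gi} A. Givental, \emph{Elliptic Gromov-Witten invariants and the generalized mirror conjecture}, in: Integrable systems and algebraic geometry, World Scientific, 1998.

\bibitem[Gr]{Gr} P. Griffiths, \emph{Periods of integrals on algebraic manifolds, III}, Publ. Math. IH\'ES 38 (1970).

\bibitem[He]{He} C. Hertling, \emph{Frobenius manifolds and moduli spaces for singularities}, Cambridge Univ. Press, 2002.

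\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Lectures on resolution of singularities}, Princeton Univ. Press, 2007.

\bibitem[LW]{LW} A. Libgober, J. Wood, \emph{Uniqueness of the complex structure on K\"ahler manifolds of certain homotopy types}, J. Differential Geom. 32 (1990).

\bibitem[MSS1]{MSS1} L. Maxim, M. Saito, J. Sch\"urmann, \emph{Hirzebruch-Milnor classes of complete intersections}, Adv. Math. 241 (2013); arXiv:1205.6447.

\bibitem[MSS2]{MSS2} L. Maxim, M. Saito, J. Sch\"urmann, \emph{Hirzebruch-Milnor classes and Steenbrink spectra of certain projective hypersurfaces}, arXiv:1312.0392.

\bibitem[MSS3]{MSS3} L. Maxim, M. Saito, J. Sch\"urmann, \emph{Spectral Hirzebruch-Milnor classes of singular hypersurfaces}, arXiv:1606.02218.

\bibitem[MSY]{MSY} L. Maxim, M. Saito, R. Yang, \emph{Hirzebruch-Milnor classes of hypersurfaces with nontrivial normal bundles and applications to higher du Bois and rational singularities}, arXiv:2302.00970.

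\bibitem[Mo]{Mo} T. Mordant, \emph{Griffiths heights and pencils of hypersurfaces}, arXiv:2212.11019.

\bibitem[Pal]{Pal} J. Palmer, \emph{Zeros of the Jimbo, Miwa, Ueno tau function}, J. Math. Phys. 40 (1999).

\bibitem[Par]{Pa} S. G. Park, \emph{Indeterminacy of period map and Griffiths heights for hypersurfaces}, arXiv:2610.34429.

\bibitem[PP]{PP} A. Parusi\'nski, P. Pragacz, \emph{Characteristic classes of hypersurfaces and characteristic cycles}, J. Algebraic Geom. 10 (2001).

\bibitem[Pe]{Pe} C. Peters, \emph{A criterion for flatness of Hodge bundles over curves and geometric applications}, Math. Ann. 268 (1984).

\bibitem[KSa]{KSa} K. Saito, \emph{Period mapping associated to a primitive form}, Publ. RIMS 19 (1983).

\bibitem[Sa1]{Sa1} M. Saito, \emph{Mixed Hodge modules}, Publ. RIMS 26 (1990).

\bibitem[Sa2]{Sa2} M. Saito, \emph{Period mapping via Brieskorn modules}, Bull. Soc. Math. France 119 (1991).

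\bibitem[SS]{SS} J. Scherk, J. Steenbrink, \emph{On the mixed Hodge structure on the cohomology of the Milnor fibre}, Math. Ann. 271 (1985).

\bibitem[St]{St} J. Steenbrink, \emph{Intersection form for quasi-homogeneous singularities}, Compositio Math. 34 (1977).

\bibitem[SV]{SV} \emph{The geometry of spectral variance}, preprint, arXiv:2612.15244.

\bibitem[TY]{TY} X. Tang, J. Yan, \emph{The genus-one B-model Calabi-Yau/Landau-Ginzburg correspondence}, arXiv:2610.33984.

\bibitem[Va]{Va} A. Varchenko, \emph{The complex exponent of a singularity does not change along strata $\mu={\rm const}$}, Funct. Anal. Appl. 16 (1982).

\bibitem[Ve]{Ve} J.-L. Verdier, \emph{Stratifications de Whitney et th\'eor\`eme de Bertini-Sard}, Invent. Math. 36 (1976).

\bibitem[We]{We} C. Weibel, \emph{Homotopy algebraic $K$-theory}, Contemp. Math. 83 (1989).

\end{thebibliography}

\end{document}
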